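\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\AS}{\mathcal{A}_{\mathcal{S}}}
\newcommand{\AT}{\mathcal{A}_{\mathcal{T}}}
\newcommand{\ots}[1]{\otimes_{\mathrm{s}}^{#1}}
\begin{document}

\title[Symmetrisations and full corners]{Symmetrisations and full corners of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

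\begin{abstract}
Let $\mathcal{A}$ be a unital C*-algebra.
Eleftherakis, Kakariadis and Todorov associated with an operator $\mathcal{A}$-space and an operator $\mathcal{A}$-system a selfadjoint operator space, their symmetrisation.
They described its completely contractive completely positive maps, and characterised $\Delta$-equivalence of operator systems by a factorisation through symmetrisations.
We give short proofs of both theorems.
For the second, we show by a computation with finite matrices that a compatible pair of trilinear maps exhibits one operator system as a full corner of a matrix amplification of the other; the factorisation is then read off from the corner.
Neither the Haagerup tensor product nor any earlier result in Morita theory is required.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

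The Morita theory of unital rings rests on a finiteness principle: the unit is a finite sum of pairings, and consequently each of two equivalent rings is a full corner of a matrix ring over the other.
The principle persists for unital C*-algebras, as in the work of M. Rieffel \cite[Section 2]{rie}, since an element close to the unit is invertible.
An operator system $\cl S$ carries no multiplication, but it has a unit, and it contains a C*-algebra $\AS$ of multipliers.
We will see that this is enough.

Morita equivalence for operator systems, under the name of $\Delta$-equivalence, was introduced by G. K. Eleftherakis, E. T. A. Kakariadis and I. G. Todorov in \cite{ekt}.
In order to express it through tensor products, as D. Blecher, P. Muhly and V. Paulsen \cite{bmp} had done for operator algebras, they constructed in \cite{sym} the \emph{symmetrisation} $\cl E^* \ots{\cl A} \cl S \ots{\cl A} \cl E$.
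Its norms and cones are induced by the maps
\[
\phi^* \cdot \psi \cdot \phi \colon y^* \otimes s \otimes x \mapsto \phi(y)^* \psi(s) \phi(x)
\]
arising from the $\cl A$-admissible pairs $(\phi,\psi)$.
Two results are central to \cite{sym}: the structure theorem for the symmetrisation \cite[Theorems A and C]{sym}, and the Morita theorem for which the construction was designed \cite[Theorem E]{sym}.
We prove both in full.
They are summarised below; the definitions and the detailed statements are in Sections \ref{s_sym} and \ref{s_morita}.

\medskip

\noindent
{\bf Theorem A.} \emph{(Theorem \ref{t_sym})
The symmetrisation is a selfadjoint operator space that linearises the completely contractive completely positive $\cl A$-balanced trilinear maps.
Its completely contractive completely positive maps into $\cl B(H)$ are precisely the maps $\phi^* \cdot \psi \cdot \phi$ with $(\phi,\psi)$ an $\cl A$-admissible pair.
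When $\cl A \subseteq \cl S$, the pair can be chosen to consist of module maps, and $\phi$ is completely isometric whenever $\phi^* \cdot \psi \cdot \phi$ is.}

\medskip

\noindent
{\bf Theorem B.} \emph{(Theorem \ref{t_morita})
For operator systems $\cl S$ and $\cl T$, the following conditions are equivalent:
\begin{enumerate}
\item $\cl S$ is $\Delta$-equivalent to $\cl T$;
\item for a semi-unital TRO $\cl M$ with $[\cl M^* \cl M] \simeq \AS$ and $[\cl M \cl M^*] \simeq \AT$, there are compatible unital complete order isomorphisms
\[
\cl M^* \ots{\AT} \cl T \ots{\AT} \cl M \simeq \cl S
\qand
\cl M \ots{\AS} \cl S \ots{\AS} \cl M^* \simeq \cl T,
\]
which are bimodule maps and extend the inner products of $\cl M$;
\item for a non-degenerate semi-unital operator $\AT$-$\AS$-bimodule $\cl E$, there are compatible unital completely positive maps
\[
\cl E^* \ots{\AT} \cl T \ots{\AT} \cl E \to \cl S
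\qand
\cl E \ots{\AS} \cl S \ots{\AS} \cl E^* \to \cl T;
\]
\item $\cl S \simeq p M_n(\cl T) p$ for some $n$ and some full projection $p \in M_n(\AT)$.
\end{enumerate}}

\medskip

Item (iv) does not occur in \cite{sym}, and it is the source of the simplification.
In \cite{sym}, the implication [(iii)$\Rightarrow$(i)] is reduced to the theorem of \cite{ekt} on bihomomorphism contexts.
The implication [(i)$\Rightarrow$(ii)] starts from another result of \cite{ekt}, which realises a $\Delta$-equivalence inside the two C*-envelopes.
It continues through the balanced Haagerup tensor product, Kasparov's Stabilisation Theorem, the factorisation of completely bounded bilinear maps, and a theory of quotients and unitisations of selfadjoint operator bimodules.
All of this is replaced here by two computations.
Lemma \ref{l_corner} writes down the projection $p$, and applies equally under (i) and under (iii).
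Proposition \ref{p_corner} obtains (i) and (ii) from the TRO $M_{1,n}(\AT)p$, for which the multiplication maps have explicit inverses.
The argument shows in addition that non-degeneracy can be omitted from (iii), and that the tensor products in (ii) need no completion.

For Theorem A we use the same Hilbert space as \cite{sym}, which goes back to W. F. Stinespring \cite{sti}; the gain lies in the rest of the argument.
A single inequality yields the existence, the linearity and the complete positivity of $\psi$.
The balanced case is treated directly, with no comparison with the Haagerup norm.
Finally, a direct sum of admissible pairs takes the place of the verification of Ruan's axioms and of the criterion of W. Werner \cite{wer}.

Several of our steps have precedents.
Lemma \ref{l_corner} is modelled on the C*-algebraic argument mentioned in the first paragraph.
For a given TRO, the normalisation of a finite column appears in \cite[Subsection 7.2]{sym}, and conjugation by columns is used in approximate form in \cite{ek, ekt, sym}.
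The equivalence of the multiplier algebras is due to \cite{ekt}.
Our proof of it passes through the inclusion $\cl M \AS \cl M^* \subseteq \AT$, as does the finite dimensional proof in \cite[Section 2]{chkp}, but it does not need $\cl S$ to be represented inside its C*-envelope.

Section \ref{s_prel} fixes notation and lists the standard facts that we quote.
Theorem A is proved in Section \ref{s_sym} and Theorem B in Section \ref{s_morita}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s_prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our general references are \cite{blm, Pa}.
The closed linear span of a set $\cl X$ is denoted by $[\cl X]$.
Linear maps are applied to matrices entrywise without a change of symbol, and $1$ stands for an identity matrix of any size.
Rows and columns are always finite.

\subsection{Modules and multipliers}

Let $\cl A$ be a unital C*-algebra.
A \emph{left operator $\cl A$-space} is an operator space with a unital completely contractive left action of $\cl A$; right operator $\cl A$-spaces are defined likewise.
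We quote four facts, the second of which may be taken as the definition of an operator $\cl A$-system.

\begin{itemize}
\item[(F1)] A left operator $\cl A$-space $\cl E$ admits a complete isometry $\phi_0 \colon \cl E \to \cl B(H_0,K_0)$ and a unital $*$-representation $\pi_0$ of $\cl A$ on $K_0$ with $\phi_0(a \cdot x) = \pi_0(a)\phi_0(x)$ \cite[Theorem 4.6.7]{blm}.

\item[(F2)] An \emph{operator $\cl A$-system} can be realised as an operator system $\cl S \subseteq \cl B(L)$ so that $a \cdot s \cdot b = \sigma(a) s \sigma(b)$ for a unital $*$-representation $\sigma$ of $\cl A$ on $L$ \cite[Theorem 15.12]{Pa}.

\item[(F3)] If $\cl A$ is a unital C*-subalgebra of a C*-algebra $\cl C$ and $\pi_0$ is a unital $*$-representation of $\cl A$ on $K_0$, then $\cl C$ has a unital $*$-representation $\rho$ on a space $K \supseteq K_0$ with $\rho(a)|_{K_0} = \pi_0(a)$ for $a \in \cl A$ \cite[Proposition 2.10.2]{dix}.

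\item[(F4)] An operator system $\cl S$ lies in a C*-algebra $\cenv(\cl S)$ that it generates, such that every unital complete order embedding $j$ of $\cl S$ in a C*-algebra gives a $*$-homomorphism $\mathrm{C}^*(j(\cl S)) \to \cenv(\cl S)$ with $j(s) \mapsto s$ \cite{ham}.
\end{itemize}

The notation $\cl A \subseteq \cl S$ means that $a \mapsto a \cdot 1$ is injective, and that $a$ is identified with $a \cdot 1$.
The \emph{multiplier algebra} of a closed operator system $\cl S$ is the unital C*-algebra
\[
\AS := \{a \in \cenv(\cl S) \ : \ a \cl S \subseteq \cl S \text{ and } a^* \cl S \subseteq \cl S\} \subseteq \cl S.
\]
A unital complete order isomorphism $\cl S \to \cl T$ extends to a $*$-isomorphism of the C*-envelopes, and so it carries $\AS$ onto $\AT$.

\begin{lemma}\label{l_mult}
Let $\cl S$ be a closed operator subsystem of a unital C*-algebra $\cl C$, and let $\cl A \subseteq \cl C$ be a unital C*-subalgebra with $\cl A \cl S \subseteq \cl S$.
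Then $\cl A \subseteq \AS$, and the products $as$ and $sa$, for $a \in \cl A$ and $s \in \cl S$, are the same in $\cl C$ as in $\cenv(\cl S)$.
\end{lemma}

\begin{proof}
The elements $a$, $s$, $as$ and $sa$ all belong to $\cl S$, and so they are fixed by the $*$-homomorphism in (F4).
\end{proof}

\subsection{Trilinear maps}

Let $\cl E$ be a left operator $\cl A$-space and $\cl S$ be an operator $\cl A$-system.
The adjoint space $\cl E^*$ is a right module by $x^* \cdot a := (a^* \cdot x)^*$.
For a matrix $x$ over $\cl E$ we put $x^* := (x_{j,i}^*)_{i,j}$, which has the same norm as $x$.
A trilinear map $\theta$ on $\cl E^* \times \cl S \times \cl E$ acts on matrices of matching sizes by
\[
\theta(y^*,s,x) := \Big( \sum_{k,l} \theta(y_{k,i}^*, s_{k,l}, x_{l,j}) \Big)_{i,j}.
\]
It is \emph{completely positive} if $\theta(x^*,s,x) \geq 0$ whenever $s \geq 0$, and $\|\theta\|_{\rm cb}$ is the supremum of $\|\theta(y^*,s,x)\|$ over contractive matrices.
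It is \emph{$\cl A$-balanced} if $\theta(y^* \cdot a, s, b \cdot x) = \theta(y^*, a \cdot s \cdot b, x)$ for $a,b \in \cl A$.
By polarisation, a completely positive map satisfies
\begin{equation}\label{eq_herm}
\theta(y^*,1,x)^* = \theta(x^*,1,y).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetrisation}\label{s_sym}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $\cl A$ is a unital C*-algebra, $\cl E$ is a left operator $\cl A$-space and $\cl S$ is an operator $\cl A$-system.

\subsection{Factorisation of trilinear maps}

The next lemma and the remark following it constitute \cite[Theorem B]{sym}.

\begin{lemma}\label{l_fact}
Let $\theta \colon \cl E^* \times \cl S \times \cl E \to \cl B(H)$ be completely bounded, completely positive and $\cl A$-balanced.
There are a linear map $\phi \colon \cl E \to \cl B(H,K)$ with $\|\phi\|_{\rm cb}^2 = \|\theta\|_{\rm cb}$ and a unital completely positive map $\psi \colon \cl S \to \cl B(K)$ such that
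\begin{equation}\label{eq_fact}
\theta(y^*,s,x) = \phi(y)^* \psi(s) \phi(x), \qquad x,y \in \cl E, \ s \in \cl S.
\end{equation}
Moreover, $\pi(a) := \psi(a \cdot 1)$ defines a unital $*$-representation of $\cl A$ with
\[
\phi(a \cdot x) = \pi(a) \phi(x) \qand \psi(a \cdot s \cdot b) = \pi(a) \psi(s) \pi(b).
\]
\end{lemma}

\begin{proof}
Each $s \in \cl S$ defines a sesquilinear form on the algebraic tensor product $\cl E \odot H$ by $\sca{x \otimes \xi, y \otimes \eta}_s := \sca{\theta(y^*,s,x)\xi,\eta}$.
Any $v_1, \dots, v_m \in \cl E \odot H$ can be written as $v_i = \sum_k x_{i,k} \otimes \xi_k$, with $x \in M_{m,n}(\cl E)$ and $\xi \in H^n$.
Hence
\begin{equation}\label{eq_pos}
\sum_{i,j} \sca{v_j,v_i}_{s_{i,j}} = \sca{\theta(x^*,s,x)\xi,\xi} \geq 0, \qquad s \in M_m(\cl S)^+.
\end{equation}
In particular, $s \mapsto \sca{v,v}_s$ is a positive functional on $\cl S$ for each $v$.
Its norm is its value at the unit, so that $|\sca{v,v}_s| \leq \|s\| \sca{v,v}_1$.

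Let $K$ be the Hausdorff completion of $\cl E \odot H$ for $\sca{\cdot,\cdot}_1$.
Polarisation gives $|\sca{v,w}_s| \leq 2\|s\| \|v\|_K \|w\|_K$, so there is a unique $\psi(s) \in \cl B(K)$ with $\sca{\psi(s)v,w}_K = \sca{v,w}_s$.
The map $\psi$ is linear and unital, and (\ref{eq_pos}) states that it is completely positive.

Let $\phi(x)\xi$ be the class of $x \otimes \xi$ in $K$.
Then $\|\phi(x)\xi\|^2 = \sca{\theta(x^*,1,x)\xi,\xi}$, so $\phi(x)$ is bounded, and (\ref{eq_fact}) holds by construction.
It therefore holds for matrices, giving $\|\theta\|_{\rm cb} \leq \|\phi\|_{\rm cb}^2$; the case $y = x$, $s = 1$ gives the opposite inequality.

Since $\theta$ is balanced and $[\phi(\cl E)H] = K$, equation (\ref{eq_fact}) yields
\begin{equation}\label{eq_adm}
\psi(s \cdot a) \phi(x) = \psi(s) \phi(a \cdot x), \qquad s \in \cl S, \ a \in \cl A, \ x \in \cl E.
\end{equation}
For $s = 1$ this reads $\pi(a)\phi(x) = \phi(a \cdot x)$.
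Substituting back in (\ref{eq_adm}), and using $[\phi(\cl E)H] = K$ again, we get $\psi(s \cdot a) = \psi(s)\pi(a)$.
Thus the unital selfadjoint map $\pi$ is multiplicative, and taking adjoints gives $\psi(a \cdot s) = \pi(a)\psi(s)$.
\end{proof}

\begin{remark}
When $\cl S$ is a C*-algebra, (\ref{eq_fact}) and (\ref{eq_adm}) can be achieved with a $*$-representation in place of $\psi$.
Indeed, $\cenv(\cl S) = \cl S$, so $s \cdot a = s (a \cdot 1)$ by (F2) and Lemma \ref{l_mult}.
If $\psi = V^* \rho(\cdot) V$ is the minimal Stinespring dilation, then for all $t \in \cl S$ we have
\[
V^* \rho(t) \rho(s \cdot a) V \phi(x) = \psi((ts) \cdot a)\phi(x) = V^* \rho(t) \rho(s) V \phi(a \cdot x).
\]
By minimality the factor $V^*\rho(t)$ cancels, and $(V\phi(\cdot), \rho)$ is the required pair.
\end{remark}

\subsection{The universal property}

A pair $(\phi,\psi)$ is \emph{$\cl A$-admissible} if $\phi \colon \cl E \to \cl B(H,K)$ is completely contractive, $\psi \colon \cl S \to \cl B(K)$ is unital and completely positive, and (\ref{eq_adm}) holds.
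By (\ref{eq_adm}) and its adjoint, the formula
\[
(\phi^* \cdot \psi \cdot \phi)(y^* \otimes s \otimes x) := \phi(y)^* \psi(s) \phi(x)
\]
then defines a linear map on the balanced algebraic tensor product $\cl E^* \odot^{\cl A} \cl S \odot^{\cl A} \cl E$.
This map is selfadjoint for the involution $(y^* \otimes s \otimes x)^* := x^* \otimes s^* \otimes y$.

\begin{definition}[\cite{sym}]
For a matrix $u$ over $\cl E^* \odot^{\cl A} \cl S \odot^{\cl A} \cl E$, let $\|u\|$ be the supremum of $\|(\phi^* \cdot \psi \cdot \phi)(u)\|$ over the $\cl A$-admissible pairs.
The \emph{symmetrisation} $\cl E^* \ots{\cl A} \cl S \ots{\cl A} \cl E$ is the associated Hausdorff completion.
A hermitian matrix over it is \emph{positive} if its image under (the continuous extension of) every such map $\phi^* \cdot \psi \cdot \phi$ is positive.
\end{definition}

\begin{theorem}\label{t_sym}
Write $\cl X := \cl E^* \ots{\cl A} \cl S \ots{\cl A} \cl E$ and $\iota(y^*,s,x) := y^* \otimes s \otimes x \in \cl X$.
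\begin{enumerate}
\item For every $\cl A$-admissible pair $(\phi,\psi)$, the map $\phi^* \cdot \psi \cdot \phi$ is completely contractive and completely positive on $\cl X$.
\item Every completely contractive completely positive map $\Theta \colon \cl X \to \cl B(H)$ equals $\phi^* \cdot \psi \cdot \phi$ for some $\cl A$-admissible pair $(\phi,\psi)$.
\item If $\cl A \subseteq \cl S$, the pair in \textup{(ii)} can be chosen so that $\pi := \psi|_{\cl A}$ is a $*$-representation, $\phi(a \cdot x) = \pi(a)\phi(x)$ and $\psi(a \cdot s \cdot b) = \pi(a)\psi(s)\pi(b)$.
\item If $\cl A \subseteq \cl S$ and $\Theta$ is completely isometric, then $\phi$ is completely isometric for every pair as in \textup{(ii)}.
\item The map $\iota$ is completely contractive and completely positive, and its range has dense span.
Every completely contractive completely positive $\cl A$-balanced trilinear map $\theta$ into $\cl B(H)$ equals $\Theta \circ \iota$ for a unique completely contractive completely positive map $\Theta \colon \cl X \to \cl B(H)$.
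\item $\cl X$ has a completely isometric complete order embedding in some $\cl B(H)$; that is, it is a selfadjoint operator space \cite{wer}.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) holds by definition.

For item (v), an admissible pair sends the matrix $\iota(y^*,s,x)$ to $\phi(y)^*\psi(s)\phi(x)$.
This has norm at most $\|y\| \|s\| \|x\|$, and is positive when $y = x$ and $s \geq 0$.
Hence $\iota$ is completely contractive and completely positive; density is clear.
Given $\theta$, Lemma \ref{l_fact} and item (i) provide $\Theta$, which is unique by density.

Items (ii) and (iii) follow by applying Lemma \ref{l_fact} to $\Theta \circ \iota$.

For item (iv), we may assume by (F2) that $\cl A \subseteq \cl S \subseteq \cl B(L)$, with $\cl A$ acting by multiplication.
Take $(\phi_0,\pi_0)$ from (F1), and $\rho$ from (F3) for $\cl C = \cl B(L)$, and view $\phi_0$ as a map into $\cl B(H_0,K)$.
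Since $\rho(sa)\phi_0(x) = \rho(s)\phi_0(a \cdot x)$, the pair $(\phi_0, \rho|_{\cl S})$ is $\cl A$-admissible.
For a matrix $x$ over $\cl E$ we thus have
\[
\|x\|^2 = \|\phi_0(x)^*\phi_0(x)\| \leq \|\iota(x^*,1,x)\| = \|\Theta(\iota(x^*,1,x))\| = \|\phi(x)\|^2 \leq \|x\|^2.
\]

For item (vi), choose for each matrix $u$ over $\cl X$ a sequence of admissible pairs along which $\|(\phi^* \cdot \psi \cdot \phi)(u)\|$ tends to $\|u\|$.
If $u$ is hermitian and not positive, choose also a pair under which its image is not positive.
The direct sum of all the chosen pairs is $\cl A$-admissible, and it induces the required embedding.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Morita equivalence}\label{s_morita}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite[Section 8]{sym}, the operator systems in this section are closed.
We write $\cl S \simeq \cl T$ if there is a unital complete order isomorphism between $\cl S$ and $\cl T$.

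\subsection{$\Delta$-equivalence}

We begin with the definitions from \cite{ekt, sym}.
A \emph{TRO} is a closed subspace $\cl M \subseteq \cl B(H,K)$ with $\cl M \cl M^* \cl M \subseteq \cl M$.
Operator systems $\cl S \subseteq \cl B(H)$ and $\cl T \subseteq \cl B(K)$ are \emph{TRO-equivalent via $\cl M$} if $[\cl M^* \cl T \cl M] = \cl S$ and $[\cl M \cl S \cl M^*] = \cl T$.
Two operator systems are \emph{$\Delta$-equivalent} if they have TRO-equivalent images under unital complete order embeddings.

\begin{remark}\label{r_tro}
Let $\cl S$ and $\cl T$ be TRO-equivalent via $\cl M$.
The C*-algebra $[\cl M^* \cl M]$ multiplies $\cl S = [\cl M^* \cl T \cl M]$ into itself.
An approximate unit $(e_\lambda)$ of $[\cl M^* \cl M]$ satisfies $e_\lambda m^* \to m^*$ for $m \in \cl M$, and hence $e_\lambda s \to s$ for $s \in \cl S$.
Taking $s = I_H$ shows, as in \cite{ekt}, that $I_H \in [\cl M^* \cl M]$.
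By Lemma \ref{l_mult}, $[\cl M^* \cl M]$ is a unital C*-subalgebra of $\AS$, and its products with elements of $\cl S$ are unambiguous.
The same holds for $[\cl M \cl M^*] \subseteq \AT$.
\end{remark}

A left operator $\cl A$-space $\cl E$ is \emph{$\cl A$-balanced $\cl S$-semi-unital} if there is an $\cl A$-admissible pair $(\phi,\psi)$ such that $\phi^* \cdot \psi \cdot \phi$ is a completely isometric complete order embedding of the symmetrisation and $I_H \in [\phi(\cl E)^*\phi(\cl E)]$.
The symmetrisation is then an operator system, and its unit lies in the closed span of the tensors $y^* \otimes 1 \otimes x$.

For brevity, we call an operator $\AT$-$\AS$-bimodule $\cl E$ \emph{semi-unital} if $\cl E$ is $\AT$-balanced $\cl T$-semi-unital and $\cl E^*$ is $\AS$-balanced $\cl S$-semi-unital.
It is \emph{non-degenerate} if it has a completely isometric copy in some $\cl B(H,K)$ for which $I_H \in [\cl E^* \cl E]$ and $I_K \in [\cl E \cl E^*]$.

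\begin{definition}
Trilinear maps $\al \colon \cl E^* \times \cl T \times \cl E \to \cl S$ and $\be \colon \cl E \times \cl S \times \cl E^* \to \cl T$ are \emph{compatible} if $\al(\cl E^*,1,\cl E) \subseteq \AS$, $\be(\cl E,1,\cl E^*) \subseteq \AT$, and
\begin{align}
\al(x_1^*, \be(x_2,s,x_3^*), x_4) & = \al(x_1^*,1,x_2) \, s \, \al(x_3^*,1,x_4), \label{eq_c1} \\
\be(x_1, \al(x_2^*,t,x_3), x_4^*) & = \be(x_1,1,x_2^*) \, t \, \be(x_3,1,x_4^*) \label{eq_c2}
\end{align}
for all $x_1, \dots, x_4 \in \cl E$, $s \in \cl S$ and $t \in \cl T$.
Linear maps on the two symmetrisations are \emph{compatible} if their compositions with the canonical trilinear maps $\iota$ are.
\end{definition}

Summing over the indices shows that (\ref{eq_c1}) and (\ref{eq_c2}) hold for matrices as well.

\subsection{Full corners}

A projection $p \in M_n(\AT)$ is \emph{full} if $\sum_{j=1}^k r_j p r_j^* = 1$ for some rows $r_1, \dots, r_k \in M_{1,n}(\AT)$.
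The corner $p M_n(\cl T) p$ is an operator system with unit $p$.

\begin{lemma}\label{l_corner}
Let $\cl A$ be a unital C*-subalgebra of $\AS$ and $\cl E$ be a right operator $\cl A$-space.
Let $\al$ and $\be$ be compatible completely positive trilinear maps such that $\be$ is $\cl A$-balanced,
\[
1_{\cl S} \in [\al(\cl E^*,1,\cl E)] \qand 1_{\cl T} \in [\be(\cl E,1,\cl E^*)],
\]
and $\al(\cl E^*,1,\cl E) \subseteq \cl A$.
Then the ranges of $\al$ and $\be$ span $\cl S$ and $\cl T$, respectively, and $\cl S \simeq p M_n(\cl T) p$ for a full projection $p \in M_n(\AT)$.
\end{lemma}

\begin{proof}
Choose columns $v,w \in M_{n,1}(\cl E)$ with $\|\al(w^*,1,v) - 1\| \leq 1/2$, and put $x := v + w$.
By (\ref{eq_herm}),
\[
a := \al(x^*,1,x) = \al((v-w)^*,1,v-w) + 4 \operatorname{Re} \al(w^*,1,v) \geq 2,
\]
so $a$ is positive and invertible in $\cl A$.
In the same way there is a row $y = (y_1, \dots, y_k)$ over $\cl E$ such that $b := \be(y,1,y^*)$ is positive and invertible in $\AT$.
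Compatibility gives
\begin{equation}\label{eq_asa}
\al(x^*, \be(x,s,x^*), x) = asa \qand \be(y, \al(y^*,t,y), y^*) = btb
\end{equation}
for $s \in \cl S$ and $t \in \cl T$.
As $a \cl S a = \cl S$ and $b \cl T b = \cl T$, the first assertion follows.

Put $h := a^{-1/2} \in \cl A$, and define completely positive maps
\begin{align*}
\Phi \colon \cl S \to M_n(\cl T); & \quad \Phi(s) := \be(x, hsh, x^*) = \be(xh, s, (xh)^*), \\
\Psi \colon M_n(\cl T) \to \cl S; & \quad \Psi(t) := h \, \al(x^*,t,x) \, h.
\end{align*}
The map $\Psi$ is unital, and $\Psi \circ \Phi = \mathrm{id}_{\cl S}$ by (\ref{eq_asa}).
For a column $z$ over $\cl E$, let $r(z) := \be(zh,1,x^*)$, which is a matrix over $\AT$.
Since $\be$ is balanced, (\ref{eq_c2}) and (\ref{eq_herm}) give
\begin{equation}\label{eq_key}
\be(z, \Psi(t), z^*) = \be(zh, \al(x^*,t,x), (zh)^*) = r(z) \, t \, r(z)^*, \qquad t \in M_n(\cl T).
\end{equation}
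We apply this identity twice.

First take $z = xh$.
The matrix $p := r(xh) = \be(x,h^2,x^*) = \Phi(1)$ is a positive element of $M_n(\AT)$, and (\ref{eq_key}) reads $\Phi(\Psi(t)) = ptp$.
For $t = 1$ we obtain $p = p^2$.
Together with $\Psi \circ \Phi = \mathrm{id}_{\cl S}$, this shows that $\Phi$ is a unital complete order isomorphism of $\cl S$ onto $p M_n(\cl T) p$, whose inverse is the restriction of $\Psi$.

Next take $z = y_j$ and $t = p$.
Since $\Psi(p) = 1$, summing over $j$ gives $b = \sum_j r(y_j) \, p \, r(y_j)^*$.
The rows $b^{-1/2} r(y_j)$ therefore show that $p$ is full.
\end{proof}

In the opposite direction, a full corner comes with an explicit TRO.

\begin{proposition}\label{p_corner}
Let $\cl T \subseteq \cenv(\cl T) \subseteq \cl B(K)$ be an operator system and $p \in M_n(\AT)$ be a full projection.
Set
\[
H := pK^n, \quad \cl S := p M_n(\cl T) p \subseteq \cl B(H), \quad \cl M := M_{1,n}(\AT) p \subseteq \cl B(H,K).
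\]
\begin{enumerate}
\item $\cl S$ and $\cl T$ are TRO-equivalent via $\cl M$.
\item $[\cl M \cl M^*] = \AT$ and $[\cl M^* \cl M] = p M_n(\AT) p = \AS$.
\item Operator multiplication induces completely isometric complete order isomorphisms
\[
\al \colon \cl M^* \ots{\AT} \cl T \ots{\AT} \cl M \to \cl S
\qand
\be \colon \cl M \ots{\AS} \cl S \ots{\AS} \cl M^* \to \cl T,
\]
and both symmetrisations coincide with the balanced algebraic tensor products.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $\cl M$ is a TRO with $[\cl M^* \cl M] = p M_n(\AT) p$, and $[\cl M \cl M^*]$ is an ideal of $\AT$.
Let $x \in M_{n,1}(\cl M)$ be the column whose entries are the rows of $p$.
Let $y := (r_1 p, \dots, r_k p) \in M_{1,k}(\cl M)$, where $\sum_j r_j p r_j^* = 1$.
Then
\[
x^* x = I_H \qand y y^* = I_K.
\]

For item (i), we have $\cl M^* \cl T \cl M \subseteq \cl S$ and $\cl M \cl S \cl M^* \subseteq \cl T$.
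These sets span $\cl S$ and $\cl T$, because $s = x^*(xsx^*)x$ and $t = y(y^*ty)y^*$.

For item (ii), the ideal $[\cl M \cl M^*]$ contains $yy^*$, and so equals $\AT$.
Remark \ref{r_tro} gives $[\cl M^* \cl M] \subseteq \AS$.
For the reverse inclusion we view $\cl T$ as a corner over $\cl S$.
Consider the projection $q := y^* y \in M_k([\cl M^* \cl M])$ and the operator system $\cl R := q M_k(\cl S) q$; by Remark \ref{r_tro}, it is the same whether formed over $\cl B(H)$ or over $\cenv(\cl S)$.
Lemma \ref{l_mult}, applied in $q M_k(\cenv(\cl S)) q$, gives $q M_k(\AS) q \subseteq \cl A_{\cl R}$.
The map $u \mapsto y u y^*$ is a unital complete order isomorphism $\cl R \to \cl T$, with inverse $t \mapsto y^* t y$, and so it carries $\cl A_{\cl R}$ onto $\AT$.
As $y = yq$, we obtain $y M_k(\AS) y^* \subseteq \AT$.
Now let $c \in \AS$.
The entries of $c$, as a matrix over $\cl T$, are
\[
x_i c x_j^* = y \big( (y^* x_i) \, c \, (x_j^* y) \big) y^* \in y M_k(\AS) y^* \subseteq \AT,
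\]
and thus $c \in p M_n(\AT) p$.

For item (iii), the inclusions of $\cl M$ in $\cl B(H,K)$ and of $\cl T$ in $\cl B(K)$ form an $\AT$-admissible pair.
Hence $\al$ is completely contractive and completely positive.
Define
\[
\gamma \colon \cl S \to \cl M^* \odot^{\AT} \cl T \odot^{\AT} \cl M; \quad \gamma(s) := \sum_{i,j} x_i^* \otimes x_i s x_j^* \otimes x_j.
\]
Then $\al(\gamma(s)) = s$.
For $m_1, m_2 \in \cl M$, the elements $x_i m_1^*$ and $m_2 x_j^*$ lie in $\AT$ and can be moved across the tensor signs; thus
\[
\gamma(m_1^* t m_2) = x^* x m_1^* \otimes t \otimes m_2 x^* x = m_1^* \otimes t \otimes m_2, \qquad t \in \cl T.
\]
So $\gamma$ inverts the multiplication on the algebraic tensor product.
For any $\AT$-admissible pair $(\phi,\psi)$, the map
\[
(\phi^* \cdot \psi \cdot \phi) \circ \gamma \colon s \mapsto \phi(x)^* \psi(x s x^*) \phi(x)
\]
is completely positive, and it is completely contractive because $\|x\| = 1$.
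By the definition of the symmetrisation, $\gamma$ has the same two properties.
Hence the algebraic tensor product is completely isometric to $\cl S$, and in particular complete, and $\al$ is a complete order isomorphism.
The argument for $\be$ is the same, with $\cl M^*$ and $y^*$ in place of $\cl M$ and $x$.
\end{proof}

\subsection{The factorisation theorem}

Items (i)--(iii) below, with the two final assertions, form the result proved in \cite[Subsection 8.2]{sym} and announced there as Theorem E.

\begin{theorem}\label{t_morita}
For operator systems $\cl S$ and $\cl T$, the following conditions are equivalent:
\begin{enumerate}
\item $\cl S$ is $\Delta$-equivalent to $\cl T$;
\item there are a TRO $\cl M$ and $*$-isomorphisms $\pi_{\cl S} \colon \AS \to [\cl M^* \cl M]$ and $\pi_{\cl T} \colon \AT \to [\cl M \cl M^*]$ making $\cl M$ a semi-unital $\AT$-$\AS$-bimodule, together with compatible unital complete order isomorphisms
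\[
\al \colon \cl M^* \ots{\AT} \cl T \ots{\AT} \cl M \to \cl S
\qand
\be \colon \cl M \ots{\AS} \cl S \ots{\AS} \cl M^* \to \cl T,
\]
such that $\al$ is an $\AS$-bimodule map, $\be$ is an $\AT$-bimodule map and, for $m_1, m_2 \in \cl M$,
\[
\al(m_1^* \otimes 1 \otimes m_2) = \pi_{\cl S}^{-1}(m_1^* m_2), \quad
\be(m_1 \otimes 1 \otimes m_2^*) = \pi_{\cl T}^{-1}(m_1 m_2^*);
\]
\item there are a non-degenerate semi-unital operator $\AT$-$\AS$-bimodule $\cl E$ and compatible unital completely positive maps
\[
\al \colon \cl E^* \ots{\AT} \cl T \ots{\AT} \cl E \to \cl S
\qand
\be \colon \cl E \ots{\AS} \cl S \ots{\AS} \cl E^* \to \cl T;
\]
\item $\cl S \simeq p M_n(\cl T) p$ for some $n$ and some full projection $p \in M_n(\AT)$.
\end{enumerate}
Any maps $\al$ and $\be$ as in \textup{(ii)} or \textup{(iii)} are surjective.
In \textup{(ii)}, one can take $\cl M$ to be a finitely generated $[\cl M \cl M^*]$-module.
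\end{theorem}

\begin{proof}
\noindent
[(i)$\Rightarrow$(iv)]:
We may assume that $\cl S$ and $\cl T$ are TRO-equivalent via some $\cl M$.
By Remark \ref{r_tro}, Lemma \ref{l_corner} applies with $\cl E = \cl M$ and $\cl A = [\cl M^* \cl M]$, both trilinear maps being given by operator multiplication.

\smallskip

\noindent
[(iv)$\Rightarrow$(i), (ii)]:
Identify $\cl S$ with $p M_n(\cl T) p$ and take $\cl M$, $\al$ and $\be$ from Proposition \ref{p_corner}.
This gives (i).
For (ii), let $\pi_{\cl S}$ and $\pi_{\cl T}$ be the identity maps.
The maps $\al$ and $\be$ are induced by admissible pairs of inclusions, while $I_H \in [\cl M^* \cl M]$ and $I_K \in [\cl M \cl M^*]$.
Hence $\cl M$ is semi-unital, and $\al$ and $\be$ are unital.
Compatibility, the bimodule properties (for the actions on the outer tensor factors) and the two identities in (ii) all hold because $\al$ and $\be$ are given by operator multiplication.
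Note that the $n$ rows of $p$ generate $\cl M$ over $[\cl M \cl M^*]$.

\smallskip

\noindent
[(ii)$\Rightarrow$(iii)]:
Take $\cl E = \cl M \subseteq \cl B(H,K)$.
The C*-algebras $[\cl M^* \cl M]$ and $[\cl M \cl M^*]$ have units $e$ and $f$, and $m = fme$ for every $m \in \cl M$.
Thus $\cl M$ is non-degenerate as a subspace of $\cl B(eH,fK)$.

\smallskip

\noindent
[(iii)$\Rightarrow$(iv)]:
The trilinear maps $\al \circ \iota$ and $\be \circ \iota$ are balanced and compatible, and they are completely positive by Theorem \ref{t_sym}(v).
As $\cl E$ is semi-unital and $\al$ is unital and continuous, $1_{\cl S}$ lies in the closed span of the elements $\al(y^* \otimes 1 \otimes x)$; similarly for $\be$.
Lemma \ref{l_corner} with $\cl A = \AS$ now gives (iv), as well as the surjectivity of $\al$ and $\be$.
\end{proof}

\end{document}
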